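# The spectral threshold for metapopulations and contact processes on arbitrary networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The deterministic spatially realistic Levins model, known in epidemiology as the quenched mean-field SIS model, persists exactly when a spectral radius exceeds one. We prove that the same number governs the stochastic model whenever single patches have little influence, with no assumption on geometry or expansion.

On every finite graph with spectral radius $\rho$ and maximum degree $\Delta$, the contact process with rate $(1+\delta)/\rho$ survives for a time of order at least $\Delta^{-1/2}\exp(c\rho^2/\Delta)$. The exponent has the best possible order. On every infinite connected $d$-regular graph, the critical rate is $(1+O(\sqrt{\log d/d}))/d$, and this error term is sharp. We also show that the deterministic model approximates the stochastic one for exponentially long times.

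## 1. Introduction

### 1.1 The model

A *$K$-landscape* consists of a set $V$ of $n$ patches, extinction rates $\mu_i\in[1/K,1]$, and a nonnegative matrix $W$ with zero diagonal such that
$$m_iW_{ij}=m_jW_{ji}\qquad\text{for some weights } m_i\in[1/K,1].$$
This includes any symmetric dispersal kernel on patches of comparable area. The set $V$ is finite unless stated otherwise.

In the stochastic model $X_t\in\{0,1\}^V$, an empty patch $i$ is colonised at rate $(WX_t)_i$, and an occupied patch $i$ becomes empty at rate $\mu_i$. We identify $X_t$ with a subset of $V$ and write $\tau$ for the extinction time. By default $X_0=V$. The contact process with rate $\lambda$ on a graph is the case where $\mu\equiv1$ and $W$ is $\lambda$ times the adjacency matrix.

The deterministic model is
$$\dot p_i=(1-p_i)(Wp)_i-\mu_ip_i.\tag{1}$$
It has a nonzero equilibrium exactly when $R>1$, where $R$ is the spectral radius of $(W_{ij}/\mu_i)$ [14]. This is the metapopulation capacity criterion of Hanski and Ovaskainen [8]. For graphs it is the prediction of Wang, Chakrabarti, Wang and Faloutsos [21] that the epidemic threshold is $1/\rho$. We ask whether the criterion is correct for $X$.

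### 1.2 Previous results

*Approximation.* Barbour, McVinish and Pollett [1] proved that (1) approximates $X$ when each patch is influenced by many others. Their bounds were extended and sharpened in [20, 10, 13]. These bounds grow exponentially in time, so they do not address persistence.

*Extinction.* The subcritical half of the criterion is due to Ganesh, Massoulié and Towsley [5]. If $R\le1-\delta$, comparison with the linearised equation gives $\mathbb P(\tau>t)\le Kne^{-\delta t/K}$.

*Survival on finite graphs.* The converse in [5] uses an isoperimetric constant in place of $\rho$, so it reaches $1/\rho$ only under near-optimal expansion. Thresholds matching mean-field predictions are known for several random graph models [4, 11, 17]. For arbitrary connected graphs, exponential or nearly exponential survival is known when $\lambda>\lambda_c(\mathbb Z)$ [16, 19], a rate which does not decrease with the degree. Stars show that $R>1$ alone does not imply long survival [5, 11].

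*Infinite graphs.* The critical rate $\lambda_c$ for global survival is asymptotic to the inverse degree for high-dimensional lattices [9, 6], spread-out lattices [2] and regular trees [18]. Jahnel, Lüchtrath and Mönch [12] recently proved $\lambda_c\le20p_c$ for every graph with bond percolation threshold $p_c<1/2$. They ask whether $\lambda_c\le(1+o(1))p_c$ as $p_c\to0$.

### 1.3 New results

Throughout, $0<\delta\le1$. Put
$$\sigma^2=\max_i\sum_jW_{ij}^2,\qquad N=\frac{R^2}{\sigma^2},\qquad M=\max_i\frac{\sum_jW_{ij}}{R\mu_i}\ge1 .$$
The quantity $\sigma$ is the worst-case noise level in the connectivity of a patch, as in [1].

**Theorem 1 (threshold).** *There is $c=c(K,\delta)>0$ such that every $K$-landscape with $R\ge1+\delta$ satisfies*
$$\mathbb P(\tau\le t)\le 2M(1+t)e^{-cN}\qquad(t\ge0).$$
*The same bound holds for any state-dependent colonisation rates that are at least $\min\{(WX)_i,\delta\}$ and extinction rates that are at most $\mu_i$. If all $\mu_i\le1-1/K$, it also holds in discrete time, with these rates read as probabilities and the patches updated independently.*

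The last sentence covers incidence function models [7] whose colonisation function has positive slope at zero.

**Corollary 2.** *On every finite graph with spectral radius $\rho>0$ and maximum degree $\Delta$, the contact process with $\lambda\ge(1+\delta)/\rho$ satisfies*
$$\mathbb P(\tau\le t)\le2\sqrt\Delta\,(1+t)\exp\big(-c(\delta)\rho^2/\Delta\big).$$

Indeed, $N=\rho^2/\Delta$ and $M=\Delta/\rho\le\sqrt\Delta$. Always $\rho^2\ge\Delta$, with equality for stars. As soon as $\rho^2/\Delta\gg\log\Delta+\log\log n$, the extinction time jumps at $\lambda=1/\rho$ from $O(\log n)$ to more than any power of $\log n$. The order $\rho^2/\Delta$ of the exponent cannot be improved (Section 6).

If the landscape is connected and supercritical everywhere, the exponent is proportional to the number of patches, whatever bottlenecks there are.

**Theorem 3 (connected landscapes).** *There are $c,C>0$, depending only on $K$, with the following property. Let $V$ be finite or countably infinite. Suppose that $d\ge2$ and that, for some $q\in[1/K,1]^V$,*
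$$W_{ij}\le1/d,\qquad(1+\delta)\mu_iq_i\le(Wq)_i\le K\qquad\text{for all }i,j.\tag{2}$$
*Suppose also that the pairs with $W_{ij}\ge\kappa$ form a connected graph on $V$, and that $\delta^2d\ge C\log(1/\kappa)$.*

*If $n<\infty$, then $\mathbb P(\tau\le t)\le(1+t)e^{-c\delta^2n}$. If $n=\infty$, the process started from any single patch survives forever with probability at least $c\delta$.*

**Theorem 4 (regular graphs).** *There are absolute constants $c,C>0$ such that the following hold for all large $d$.*

*(a) On every connected $d$-regular graph with $n$ vertices, if $\lambda=(1+\delta)/d$ and $\delta\ge C\sqrt{\log d/d}$, then*
$$e^{c\delta^2n}\le\mathbb E\tau\le e^{C\delta^2n}.$$

*(b) With the supremum over all infinite connected $d$-regular graphs,*
$$c\sqrt{\frac{\log d}d}\le\sup_G\big(d\lambda_c(G)-1\big)\le C\sqrt{\frac{\log d}d}.$$

Since $\lambda_c\ge1/d$, part (b) shows that $d\lambda_c\to1$ uniformly over all regular graphs. Since $p_c\ge1/(d-1)$, it also answers the question from [12] for regular graphs.

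Finally we remove the exponential dependence on time from the approximation in [1]. As there, let $Y_i(t)$ be independent two-state chains with colonisation rates $(Wp(t))_i$, extinction rates $\mu_i$ and means $p_i(t)$.

**Theorem 5 (long-time approximation).** *For all $K$ and $\eta>0$ there is $c>0$ with the following property. Take a $K$-landscape with $R\le K$ and $\sigma\le c$. Let the $X_i(0)$ be independent with means $p_i(0)\ge1/K$. Then $X$ and $Y$ can be coupled so that*
$$\frac1n\sum_i\mathbb P\big(X_i(t)\ne Y_i(t)\big)\le\eta\qquad\text{for all }0\le t\le e^{c/\sigma^2}.$$

No connectivity, spectral gap or distance from criticality is assumed. The time scale is optimal up to the value of $c$ (Section 6).

### 1.4 Method and notation

Proving survival by a supermartingale is classical [9]. The natural candidate here, built from the Perron vector, fails because the population can saturate locally. We instead use concave functions of a *deterministic forecast* of the current state. Theorem 1 combines such forecasts through a renewal identity. Theorem 3 alternately caps and smooths them on increasing scales, which replaces the usual block construction.

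Products, quotients, minima and scalar functions act on vectors coordinatewise. Constants $c,C$ may change from line to line.

## 2. Tame functions and supermartingales

Call $F:\mathbb R_+^V\to\mathbb R_+$ *$\beta$-tame* if it is $C^1$, concave and nondecreasing, $F(0)=0$, and
$$[F]:=\sup_{x,j}\partial_jF(x)<\infty,\qquad\partial_jF(x+1_j)\ge e^{-\beta}\partial_jF(x)\quad\text{for all }x,j.$$
For infinite $V$ we use summable vectors only. In that case all our matrices have bounded row and column sums. Hence the series below converge absolutely, and the process started from a finite set does not explode.

Define the soft cap
$$\chi_{a,\Lambda}(s)=\int_0^se^{-\Lambda(u-a)_+}\,du .$$
It is concave, equals $s$ on $[0,a]$, and is at most $\min\{s,a+1/\Lambda\}$. If $a\ge\eta\ge1/\Lambda$, direct integration gives
$$\chi_{a,\Lambda}\big(s\wedge(a+\eta)\big)\ge(1-e^{-\Lambda\eta})\,\chi_{a,\Lambda}(s).\tag{3}$$

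Coordinates are $0$-tame, and nonnegative combinations of $\beta$-tame functions are $\beta$-tame. By the chain rule,
$$F\text{ is }\beta\text{-tame}\ \Longrightarrow\ \chi_{a,\Lambda}(F)\text{ is }(\beta+\Lambda[F])\text{-tame, and }\partial_j\chi_{a,\Lambda}(F)\le\partial_jF.\tag{4}$$

In Sections 2–4 we assume $\mu_i\le1/2$ in continuous time. This is achieved by halving all rates and doubling $K$, and affects only constants. In both time settings we then have $K\ge2$, $\mu_i\le1-1/K$, and colonisation rates at least $\min\{(WX)_i,\delta/2\}$. Set
$$\alpha=\frac{\delta}{100K},\qquad\theta=\frac\alpha2,\qquad\psi=\chi_{\theta,1/\theta},\qquad\bar\mu=\mu+4\alpha,\qquad J=\operatorname{diag}(1-\bar\mu)\ge0.$$
Note that $\psi(s)\le s\wedge\alpha$. Given a matrix $U$ with $0\le U\le e^{-2\alpha}W$, define
$$f(x)=Jx+\psi(Ux),\qquad T=J+U,\qquad DF(x)=\nabla F(x)\cdot(f(x)-x).$$
The map $f$ is concave and nondecreasing, and $f(x)=Tx$ whenever $Ux\le\theta$. The operator $D$ is linear and obeys the chain rule. For concave $F$,
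$$DF\ge F\circ f-F.\tag{5}$$

**Lemma 6.** *Let $g$ be $\alpha$-tame with $[g]\le\alpha$, and let $0\le\varepsilon\le1/2$. Assume $Dg\ge-\varepsilon g$ in continuous time, or $g\circ f\ge(1-\varepsilon)g$ in either time setting. Then for every finite initial set $A$,*
$$\mathbb P_A(\tau\le t)\le\mathbb E_Ae^{-\alpha|X_t|}\le e^{-g(1_A)}+\varepsilon t.$$

*Proof.* Put $h=e^{-g}$. Since $g(X)\le\alpha|X|$, it suffices to show that the drift of $h$ is at most $\varepsilon$. One flip changes $g$ by at most $\alpha$, so tameness and concavity give
$$1-\frac{h(x+1_j)}{h(x)}\ge e^{-2\alpha}\partial_jg(x),\qquad\frac{h(x-1_j)}{h(x)}-1\le e^{2\alpha}\partial_jg(x),\tag{6}$$
the second for $x_j\ge1$. The colonisation rate of $j$ is at least $e^{2\alpha}\psi((UX)_j)$.

In continuous time, the generator $\mathcal L$ therefore satisfies
$$\frac{\mathcal Lh}h\le\sum_j\partial_jg\,\big[e^{2\alpha}\mu_jX_j-(1-X_j)\psi((UX)_j)\big]\le\sum_j\partial_jg\,\big[\bar\mu_jX_j-\psi((UX)_j)\big]=-Dg.$$
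By (5), either hypothesis yields $\mathcal Lh\le\varepsilon ge^{-g}\le\varepsilon$.

In discrete time, let $\xi$ be Bernoulli($p$). By (6) and concavity,
$$\mathbb Eh(x+\xi1_j)\le h(x)\exp\big(-pe^{-2\alpha}\partial_jg(x)\big)\le h(x+e^{-2\alpha}p1_j).$$
Apply this to the next state $X'$, one coordinate at a time. Checking the cases $X_j=0$ and $X_j=1$ shows $e^{-2\alpha}\mathbb E[X'\mid X]\ge f(X)$. Hence
$$\mathbb E[h(X')\mid X]\le h(f(X))\le e^{-(1-\varepsilon)g(X)}\le h(X)+\varepsilon.\qquad\square$$

Write $f^k_a(x)$ for coordinate $a$ of the $k$th iterate of $f$.

**Lemma 7.** *Suppose all entries of $U$, and of $UT^kU$ for $k<L$, are at most $b$. Then for $k\le L$, the entries of $UT^k$ are at most $2Kb$, the function $f_a^k$ is $(2Kbk/\theta)$-tame, and*
$$[f^k_a]\le e^{-k/K}+2K^2b.$$

*Proof.* The entries of $J$ lie in $[0,1-1/K]$, and
$$UT^k=UJ^k+\sum_{s<k}UT^{k-1-s}UJ^s,\qquad T^k=J^k+\sum_{s<k}J^sUT^{k-1-s}.$$
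So the entries of these two matrices are at most $2Kb$ and $e^{-k/K}+2K^2b$ respectively. Since $\psi'\le1$, we have $\partial_jf_a^k\le(T^k)_{aj}$ and $[(Uf^k)_a]\le2Kb$. Tameness follows from (4) by induction. $\square$

## 3. Proof of Theorem 1

Constants in this section depend on $K$ and $\delta$. We prove $\mathbb P(\tau\le t)\le(1+t)e^{-cN}$ when $N\ge C_*\log(2M)$, for a large constant $C_*$. For smaller $N$ the theorem is trivial once $c\le1/C_*$.

Scale $W$ down so that $R=1+\delta$. This preserves $N$ and $M$, and gives $\sigma^2\le4/N$. Write $\langle x,y\rangle=\sum_im_ix_iy_i$.

Delete the entries with $m_iW_{ij}>\sigma^2/\alpha$. They form a self-adjoint matrix with row sums at most $\alpha$, hence norm at most $\alpha$. We still call the remaining matrix $W$. Its entries are at most $C/N$. By the variational formula there is a nonzero $v\ge0$ with $Wv=r\bar\mu v$, where
$$2\ge r\ge1+\delta-9\alpha K=1+0.91\delta .$$

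### Step 1. A test vector with controlled range

Choose a pair $(i,j)$ with probability proportional to $m_iW_{ij}v_iv_j$. This law is symmetric, and
$$\mathbb E\frac{v_i}{v_j}\le\frac{\sum_im_iv_i^2\sum_jW_{ij}}{r\langle v,\bar\mu v\rangle}\le2M.$$
By Jensen's inequality, $\mathbb E|\log v_i-\log v_j|\le\log(4M)$.

Partition the support of $v$ according to a randomly shifted grid for $\log v_i$, of mesh $H=\alpha^{-1}\log(4M)$. For some shift, $i$ and $j$ are separated with probability at most $\alpha$. So for some class $S$, the restriction $v_S$ satisfies
$$\langle v_S,Wv_S\rangle\ge(1-\alpha)r\langle v_S,\bar\mu v_S\rangle\ge(1+0.9\delta)\langle v_S,\bar\mu v_S\rangle.$$
Rescale so that $v_S\in[e^{-H},1]^S$.

### Step 2. A core that is visited often

Let
$$\Phi(s)=\max_{x\in[0,1]^S}\big\{\langle x,Wx\rangle-s\langle x,\bar\mu x\rangle\big\}.$$
For $s\in[1+0.5\delta,1+0.8\delta]$ we have $ce^{-2H}|S|\le\Phi(s)\le2|S|$. Take a grid of mesh $1/H'$ in this interval, with $H'=C\log(2M)$ and $C$ large. Then $\Phi$ cannot halve at every step, so $\Phi(s-1/H')\le2\Phi(s)$ for some $s$ in the interval.

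Let $w$ be a maximiser at this $s$. Using it as a test vector at $s-1/H'$ gives
$$\langle w,\bar\mu w\rangle\le H'\Phi(s).\tag{7}$$

Put $Z_0=\{w=1\}$ and $B=\{0<w<1\}$. Optimality gives $Ww=s\bar\mu w$ on $B$ and $Ww\ge s\bar\mu$ on $Z_0$. Consequently
$$0<\Phi(s)=\sum_{i\in Z_0}m_i\big((Ww)_i-s\bar\mu_i\big).$$

Restrict $W$ to $Z_0\cup B$ and multiply row $i$ by $\bar\mu_iw_i/(Ww)_i\le1/s$. Call the result $U_0$. Then $(J+U_0)w=w$. The matrix $(J+U_0)_{ij}w_j/w_i$ is thus a Markov kernel, and it is reversible for $\pi_i=m_iw_i(Ww)_i/\bar\mu_i$.

We have $\pi(Z_0)\ge\Phi(s)$, while (7) gives $\pi(B)\le2KH'\Phi(s)$. By Kac's formula, the mean return time to $Z_0$, starting from $\pi$ conditioned on $Z_0$, is at most $1+2KH'$.

### Step 3. Discarding long excursions

Let $L$ be the least multiple of $4$ exceeding both $(1+2KH')/\alpha$ and $K\log N$. By taking $C_*$ large we make $L/N$ as small as we wish.

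For $a,b\in Z_0$, let $Q_{ab}$ be the probability that the chain started at $a$ first returns to $Z_0$ at $b$, and does so within $L$ steps. Then $Q$ is self-adjoint for $\pi$. By Markov's inequality, $\langle1,Q1\rangle_\pi\ge(1-\alpha)\pi(Z_0)$.

Maximise
$$\tfrac12\langle x,Qx\rangle_\pi-(1-3\alpha)\sum_a\pi_a\int_0^{x_a}(u\vee\alpha)\,du$$
over $[0,1]^{Z_0}$. The value at $x=1$ is positive, so a maximiser $x^*$ has nonempty support $Z$. Put $z=x^*\vee\alpha$ on $Z$, and $z=0$ elsewhere. The first-order condition gives
$$Qz\ge Qx^*\ge(1-3\alpha)z\quad\text{on }Z.$$

Write $Q=J+Q'$, so that $Q'$ collects the excursions whose first step uses $U_0$. On $Z$ we have $Q'z\ge(1-3\alpha K)\bar\mu z$. Define $U$ by restricting $U_0$ to $Z\cup B$ and multiplying each row $a\in Z$ by
$$\frac{\bar\mu_az_a}{(Q'z)_a}\le\frac1{1-3\alpha K}.$$
Since $s(1-3\alpha K)\ge e^{2\alpha}$, we have $U\le e^{-2\alpha}W$, as required in Section 2.

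From now on all vectors are restricted to $Z\cup B$. With $T=J+U$, put
$$E_1=T_{ZZ},\qquad E_l=T_{ZB}T_{BB}^{\,l-2}T_{BZ}\quad(l\ge2).$$
As $w=1$ on $Z_0$, the construction gives
$$\sum_{l\le L}E_lz=z,\qquad\alpha\le z\le1\text{ on }Z,\qquad Uw\le2,\qquad Tw\le w\text{ on }B.\tag{8}$$

### Step 4. Influences do not grow during $2L$ steps

We have $U_{ij}=r_iW_{ij}$ with $0<r_i\le1$. So $T$ is self-adjoint for the weights $\tilde m_i=m_i/r_i$, which we use in this step. By (8), $\|T_{BB}\|\le1$ and $\|\sum_{l\le L}E_l\|=1$. We claim that $\|T\|\le e^{2/L}$.

Suppose $\|T\|=e^\nu>1$, with Perron vector $\xi\ge0$. Then $\xi_Z\neq0$, and eliminating $\xi_B$ gives $\xi_Z=\sum_{l\ge1}e^{-\nu l}E_l\xi_Z$. The numbers $a_l=\langle\xi_Z,E_l\xi_Z\rangle_{\tilde m}\ge0$ therefore satisfy
$$\sum_{l\le L}a_l\le\|\xi_Z\|^2=\sum_{l\ge1}a_le^{-\nu l}.$$

The spectral theorem for $T_{BB}$ shows that $a_l\ge a_L$ for even $l\le L$, and $a_l\le a_L$ for $l>L$. Hence
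$$\frac L4a_L(1-e^{-\nu L/2})\le\sum_{l\le L}a_l(1-e^{-\nu l})\le\sum_{l>L}a_le^{-\nu l}\le a_L\frac{e^{-\nu L}}\nu .$$
If $a_L=0$, these inequalities force all $a_l$ to vanish, which is impossible. So $\nu L(1-e^{-\nu L/2})\le4e^{-\nu L}$, which implies $\nu L\le2$ and proves the claim.

For $k\le2L$, Cauchy–Schwarz and reversibility now give
$$(UT^kU)_{ij}\le e^4\Big(\sum_a\frac{U_{ia}^2}{\tilde m_a}\Big)^{1/2}\Big(\sum_a\tilde m_aU_{aj}^2\Big)^{1/2}\le e^4K\sigma^2 .$$
So Lemma 7 applies up to time $2L$, with $b=C/N$. Put $\theta'=\theta/2$ and
$$y^k_a=\frac{f^k_a}{\theta'z_a}\qquad(a\in Z).$$
Since $L\ge K\log N$ and $L/N$ is small, there is a constant $C_1$ such that
$$y^k_a\text{ is }(\alpha/2)\text{-tame and }[y_a^k]\le C_1/N\qquad(L\le k\le2L).\tag{9}$$

### Step 5. The Lyapunov function

Fix $x\ge0$ and let $\tilde x^k=f^k(x)\wedge\theta'w$. By (8), $f^{k+1}(x)\ge f(\tilde x^k)=T\tilde x^k$, and $\tilde x^{k+1}\ge T\tilde x^k$ on $B$. Iterating gives $f^{2L}(x)_Z\ge\sum_{l\le L}E_l\tilde x_Z^{2L-l}$. Since $w=1\ge z$ on $Z$,
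$$y^{2L}\ge\sum_{l\le L}\hat E_l\,(y^{2L-l}\wedge1),\qquad\text{where }(\hat E_l)_{ab}=(E_l)_{ab}\,z_b/z_a.\tag{10}$$

The matrix $\sum_{l\le L}\hat E_l$ is stochastic. Let the row vector $\omega$ be a stationary distribution for it. Take $\Lambda=\alpha N/(2C_1)$, $\chi=\chi_{1/2,\Lambda}$ and $\varepsilon=e^{-\Lambda/2}$. Define
$$G=\sum_{l=1}^L\ \sum_{k=2L-l}^{2L-1}\omega\hat E_l\,\chi(y^k).$$
Since $y^k\circ f=y^{k+1}$, the inner sums telescope:
$$G\circ f-G=\omega\chi(y^{2L})-\sum_{l\le L}\omega\hat E_l\chi(y^{2L-l})\ge-\varepsilon\sum_{l\le L}\omega\hat E_l\chi(y^{2L-l})\ge-\varepsilon G.$$
The first inequality uses (10), Jensen's inequality and (3).

Let $\bar l=\sum_{l\le L}l\,\omega\hat E_l1$ be the total weight in $G$, and put $g=\alpha NG/(C_1\bar l)$. By (4) and (9), $g$ is $\alpha$-tame and $[g]\le\alpha$.

It remains to bound $g(1)$. Let $\zeta=z$ on $Z$ and $\zeta=\sum_{k=0}^{L-2}T_{BB}^kT_{BZ}z$ on $B$. By (8), $\zeta\le w$ and $T\zeta\ge\zeta$. Hence $f(\theta'\zeta)\ge\theta'\zeta$, and so $f^k(1)\ge\theta'\zeta$ for all $k$. Thus $y^k(1)\ge1$ and $g(1)\ge\alpha N/(2C_1)$. Lemma 6 completes the proof. $\square$

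## 4. Proof of Theorem 3

Constants in this section depend only on $K$. We prove a slightly stronger statement, which is also needed in Section 5.

**Proposition 8.** *Assume (2) and $\delta^2d\ge C\log d$, and put $n_*=d$. Alternatively, assume all the hypotheses of Theorem 3, and put $n_*=n\le\infty$. In both cases, for finite $A$,*
$$\mathbb E_Ae^{-|X_t|/K}\le e^{-c\delta\min\{|A|,\,\delta d\}}+te^{-c\delta^2n_*}.$$
*If $A=V$, the first term can be replaced by $e^{-c\delta^2n}$.*

### 4.1 The first scale

Let $\gamma_0=1/d$, which is at most $\alpha$. Put $U_{ij}=r_iW_{ij}$, where
$$r_i=\frac{(\bar\mu_i+\gamma_0)q_i}{(Wq)_i}\in[K^{-3},e^{-2\alpha}].$$
Then $Uq\le1$ and $Tq=(1+\gamma_0)q$. So
$$P_{ab}=\frac{T_{ab}q_b}{(1+\gamma_0)q_a}$$
is a Markov kernel with $P_{aa}\ge1/4$. It is reversible for $\pi_a=m_aq_a^2/r_a\in[c,C]$, and $\pi_aP_{ab}\ge cW_{ab}$.

Let $L=\lceil K\log d\rceil\le d$. Consider the family of functions $x^{(0)}_a=f^L_a/(\theta q_a)$, $a\in V$. The row sums of $UT^k$ are at most $K(1+\gamma_0)^k\le3K$ for $k\le L$. So Lemma 7 applies with $b=3K/d$.

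Since $\delta^2d\ge C\log d$, each $x_a^{(0)}$ is $(\alpha/4)$-tame. Using also $\partial_jf_a^L\le(T^L)_{aj}$ and $\pi P=\pi$, we get
$$[x^{(0)}_a]\le\frac{C_0}{\delta d},\qquad\sum_a\pi_a\partial_jx^{(0)}_a\le\frac{C_0}\delta.\tag{11}$$

Say that a family $x=(x_a)$ of tame functions has property $(\gamma,\ell)$ if, everywhere,
$$Dx+x\ge(1+\gamma)P(x\wedge\ell).$$
By (5), $Df^L+f^L\ge f(f^L\wedge\theta q)=T(f^L\wedge\theta q)$. So $x^{(0)}$ has property $(\gamma_0,1)$.

### 4.2 Passing to a larger scale

For $t\ge2$ let $H_t=t^{-1}\sum_{k\ge0}(1-1/t)^kP^k$. The next lemma says that the property survives capping followed by smoothing.

**Lemma 9.** *Let $x$ have property $(\gamma,\ell)$, with $0<\gamma\le1$ and $3/4\le\ell\le1$. Let $1/\Lambda\le\eta\le1/16$, and put $\varepsilon=e^{-\Lambda\eta}$ and $y=\chi_{\ell-\eta,\Lambda}(x)$.*

*(a) We have $Dy+y\ge(1-\varepsilon)Py$.*

*(b) If $\varepsilon\le\gamma':=\gamma\eta^2/(2t)$, then $x'=H_ty$ has property $(\gamma',\ell-4\eta)$.*

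*Proof.* Evaluate all functions at a fixed point. Write $\chi=\chi_{\ell-\eta,\Lambda}$ and $\tilde x=x\wedge\ell$, so that $y\le\tilde x\le1$. Let $\mathrm{Lo}=\{a:x_a\le\ell-2\eta\}$ and let $\mathrm{Hi}$ be its complement.

(a) Fix $a$, put $s=\chi'(x_a)$, and let $\phi(u)=y_a+s(u-x_a)$ be the tangent to $\chi$ at $x_a$. The chain rule gives
$$Dy_a+y_a\ge\sum_bP_{ab}\,\phi(\tilde x_b)+\gamma s(P\tilde x)_a .$$
By concavity and (3), $\phi(\tilde x_b)\ge(1-\varepsilon)y_b$ for every $b$. For $b\in\mathrm{Lo}$, the inequality $\phi(\ell-\eta)\ge\ell-\eta$ gives the better bound $\phi(x_b)\ge y_b+(1-s)\eta$. Therefore
$$Dy+y\ge(1-\varepsilon)Py+\Gamma,\qquad\Gamma_a=\gamma s(P\tilde x)_a+(1-s)\eta P(a,\mathrm{Lo})\ge0.\tag{12}$$

(b) If $a\in\mathrm{Lo}$, then $s=1$ and $\Gamma_a\ge\gamma(Py)_a$. If $a\in\mathrm{Hi}$, then $(P\tilde x)_a\ge\tilde x_a/4\ge\eta$, so $\Gamma_a\ge\gamma\eta P(a,\mathrm{Lo})$.

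Let $(S_k)$ be the $P$-chain started at $a$. Let $\nu$ be an independent geometric variable with $\mathbb P(\nu=k)=t^{-1}(1-1/t)^k$. Since $\mathbb P(\nu=k)=\mathbb P(\nu\ge k)/t$,
$$(H_t\Gamma)_a\ge\frac\gamma t\,\mathbb E\sum_{k=0}^{\nu}\Big[1_{\{S_k\in\mathrm{Lo}\}}\,y_{S_{k+1}}+\eta1_{\{S_k\in\mathrm{Hi},\,S_{k+1}\in\mathrm{Lo}\}}\Big].\tag{13}$$

We claim that
$$x'_a\le\ell-3\eta\quad\Longrightarrow\quad(H_t\Gamma)_a\ge2\gamma'(Px')_a.\tag{14}$$

Suppose first that $a\in\mathrm{Hi}$. We have $x'_a=\mathbb Ey_{S_\nu}$ and $y\ge\ell-2\eta$ on $\mathrm{Hi}$, so $\mathbb P(S_\nu\in\mathrm{Lo})\ge\eta$. On this event the chain steps from $\mathrm{Hi}$ to $\mathrm{Lo}$ by time $\nu$. So the right side of (13) is at least $\gamma\eta^2/t\ge2\gamma'(Px')_a$.

Suppose next that $a\in\mathrm{Lo}$. Then the sum in (13) is at least $y_{S_{\nu+1}}/4$. This is clear if $S_\nu\in\mathrm{Lo}$. Otherwise the chain has stepped from $\mathrm{Lo}$ to $\mathrm{Hi}$, and that step contributes at least $1/4$. Since $\mathbb Ey_{S_{\nu+1}}=(Px')_a$, claim (14) follows.

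Applying $H_t$, which commutes with $P$, to (12) gives
$$Dx'+x'\ge(1-\gamma')Px'+H_t\Gamma .$$
Where $x_a'\le\ell-3\eta$, (14) gives the required inequality. Elsewhere, put $\ell'=\ell-4\eta$ and use $P_{aa}\ge1/4$:
$$(1-\gamma')(Px')_a\ge P(x'\wedge\ell')_a+\eta/4-\gamma'\ge(1+\gamma')P(x'\wedge\ell')_a.\qquad\square$$

Connectivity is used only in the following standard type of estimate.

**Lemma 10.** *Under the hypotheses of Theorem 3, $(H_t)_{ab}\le C\max\{1/n,(\kappa t)^{-1/2}\}$.*

*Proof.* Fix $b$ and put $u_a=(H_t)_{ab}$. The strong Markov property gives $u_a\le u_b$. Since $\sum_a\pi_au_a=\pi_b$, the set $\{u>u_b/2\}$ has at most $C/u_b$ elements. If this set is $V$, then $u_b\le C/n$.

Otherwise there is a path from $b$ to $\{u\le u_b/2\}$ with at most $C/u_b$ edges, each of conductance at least $c\kappa$. Cauchy–Schwarz along this path gives $\langle u,(I-P)u\rangle_\pi\ge c\kappa u_b^3$. On the other hand, $(t-1)(I-P)u=1_b-u$ gives $\langle u,(I-P)u\rangle_\pi\le Cu_b/t$. $\square$

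### 4.3 Proof of Proposition 8

Let $n_k=2^kd$ and $\ell_0=1$. In the first case of the proposition we use only $x^{(0)}$. In the second, as long as $n_{k+1}\le n$, we obtain $x^{(k+1)}$ from $x^{(k)}$ by Lemma 9(b), with
$$\eta_k=\frac1{32(k+1)^2},\qquad t_k=\frac{n_{k+1}^2}\kappa,\qquad\Lambda_k=\frac{\alpha\delta n_k}{8C_1(k+1)^2}.$$
Here $C_1\ge C_0$ is fixed below. We check four things.

* *Levels.* Since $\sum_k4\eta_k<1/4$, all $\ell_k$ are at least $3/4$.
* *Influences.* The second bound in (11) is preserved by capping and by $H_t$. Together with Lemma 10, it gives $[x_a^{(k)}]\le C_1/(\delta n_k)$ for a constant $C_1$ that depends neither on $k$ nor on the $\Lambda_k$. This fixes $C_1$.
* *Tameness.* By (4), step $k$ costs at most $\alpha/(8(k+1)^2)$. So every $x_a^{(k)}$ is $(\alpha/2)$-tame.
* *The condition $\varepsilon\le\gamma'$.* Since $\kappa\le1/d$, the recursion $\gamma_{k+1}=\gamma_k\eta_k^2/(2t_k)$ gives $\log(1/\gamma_{k+1})\le C(k+1)^2\log(1/\kappa)$. On the other hand, $\Lambda_k\eta_k\ge c\delta^2d\,2^k/(k+1)^4$. So the condition holds for every $k$ once $\delta^2d/\log(1/\kappa)$ is large. It also implies $\Lambda_k\eta_k\ge1$.

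Take any of the families $x^{(k)}$ so constructed. Apply Lemma 9(a) with $\eta=1/16$ and $\Lambda=\alpha\delta n_k/(4C_1)$, and set
$$g=\frac{\alpha\delta}{C_0}\sum_a\pi_ay_a .$$
Then $g$ is $\alpha$-tame and $[g]\le\alpha$. Since $\pi P=\pi$, we have $Dg\ge-e^{-c\delta^2n_k}g$.

If $|A|\le c\delta d$, the influence bounds show that every cap, including $\psi$, is in its linear range at $1_A$. Hence
$$g(1_A)=\frac{\alpha\delta}{C_0}(1+\gamma_0)^L\sum_{j\in A}\frac{\pi_j}{\theta q_j}\ge c\delta|A|.$$
By monotonicity, $g(1_A)\ge c\delta\min\{|A|,\delta d\}$ for all finite $A$.

If $V$ is finite, then $f(\theta q)\ge\theta q$ gives $x^{(0)}(1)\ge1$. All subsequent functions are then at least $1/2$ at the point $1$, so $g(1)\ge c\delta^2n$.

Now apply Lemma 6. In the first case take $k=0$. In the second, take the last available $k$ if $n<\infty$, so that $n_k\ge n/2$, and let $k\to\infty$ if $n=\infty$. This proves Proposition 8, and with it Theorem 3. $\square$

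## 5. Proof of Theorem 5

We use standard duality [15]. Let $\hat X$ be the process with matrix $W^{\mathsf T}$, started from $A$ and independent of $X_0$. Then
$$\mathbb P(X_t\cap A=\emptyset)=\mathbb P(\hat X_t\cap X_0=\emptyset).$$
The process $\hat X$ is dominated by a branching process whose backward equation is (1). So if the $X_i(0)$ are independent with means $p_i(0)$, then
$$\mathbb P(X_t\cap A=\emptyset)\ge\prod_{i\in A}(1-p_i(t)),\qquad\text{and in particular }\ \mathbb EX_t\le p(t).\tag{15}$$

### 5.1 A converse to (15)

**Proposition 11.** *In either case of Proposition 8, with $C$ enlarged, assume also that $(1-q)Wq\ge(1+\delta)\mu q$. Let the $X_i(0)$ be independent with means at least $1/K$. Then for finite $A$ and $t\ge2K\delta^{-1}\log K$,*
$$\mathbb P(X_t\cap A=\emptyset)\le\prod_{i\in A}(1-q_i)+e^{-c\delta^2d}+te^{-c\delta^2n_*}.$$

*Proof.* By duality the left side is at most $\mathbb E(1-1/K)^{|\hat X_t|}$. Put
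$$\beta(s)=\min\{1,K^{-1}e^{\delta s/(2K)}\},\qquad h_s=\prod_{j\in\hat X_s}\big(1-\beta(t-s)q_j\big).$$
Let $\zeta$ be the first time that $|\hat X|>\delta d/(2K^2)$. Before $\zeta$, the drift of $h_s$ is at most
$$h_s\,\beta(t-s)\sum_{j\in\hat X_s}\Big[\frac{(1+\delta/2)\mu_jq_j}{1-q_j}-(Wq)_j+\frac{|\hat X_s|}d\Big]\le0 .$$
As $h_t\ge(1-1/K)^{|\hat X_t|}$, the event $\{\zeta>t\}$ contributes at most $h_0=\prod_{i\in A}(1-q_i)$.

We have $W^{\mathsf T}(mq)=m\,Wq$, so the dual satisfies the hypotheses of Proposition 8 with $K^2$ in place of $K$. Applying that proposition at time $\zeta$ bounds the contribution of $\{\zeta\le t\}$ by the last two terms. $\square$

### 5.2 A subsolution close to the deterministic trajectory

Take a landscape as in Theorem 5. Now $\delta\le1/2$ is a free parameter, and $C$ depends only on $K$. Use the inner product $\langle x,y\rangle=n^{-1}\sum_im_ix_iy_i$. Then $\|W\|\le K$, so the vector $w=W1$ of row sums satisfies $\|w\|\le K$.

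Let $\bar p$ solve (1) with $\bar p(0)=1$. The system is cooperative, so $\bar p$ is nonincreasing and dominates every solution and every stationary subsolution in $[0,1]^V$.

Choose $t_1\in[1,1+\delta^{-2}]$ such that $r=-\dot{\bar p}(t_1)$ satisfies $\langle1,r\rangle\le\delta^2$. Since $0\le r\le1$, we get $\|r\|\le\delta$. Put $u=\bar p(t_1)\in(0,1)^V$. From
$$\frac d{dt}(1-\bar p_i)\ge\mu_i-(\mu_i+w_i)(1-\bar p_i)$$
we obtain $1/(1-u_i)\le C(1+w_i)$. Hence $\|1/(1-u)\|\le C$.

Define the energy
$$I(x)=\tfrac12\langle x,Wx\rangle-\langle\mu,\Psi(x)\rangle,\qquad\Psi(x)=\int_0^x\frac s{1-s}\,ds.$$
We use the Picone-type inequality $\langle x,Wx\rangle\le\langle x^2,Wu/u\rangle$, in the spirit of [3]. It follows from $2x_ix_j\le x_i^2u_j/u_i+x_j^2u_i/u_j$, and is an equality at $x=u$. Since $Wu=(\mu u-r)/(1-u)$, for $0\le x\le u$ it gives
$$I(u)-I(x)\ge\Big\langle\mu,\int_x^u\Big(\frac s{1-u}-\frac s{1-s}\Big)ds\Big\rangle-\Big\langle r,\frac1{1-u}\Big\rangle\ge\tfrac16\langle\mu,(u-x)^3\rangle-C\delta.\tag{16}$$

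Obtain $W'$ from $W$ by deleting the entries with $m_iW_{ij}>\sigma^2/\delta$, and the rows and columns with $w_i>1/\delta$. Then
$$\langle1,(W-W')1\rangle\le\delta+2\delta\|w\|^2\le C\delta .$$
Let $x^*\in[0,1)^V$ maximise
$$I'(x)=\frac{\langle x,W'x\rangle}{2(1+\delta)}-\Big\langle\mu,\int_0^x\frac{s\vee\delta}{1-(s\vee\delta)}\,ds\Big\rangle .$$
Let $S$ be its support. Put $q=x^*\vee\delta$ on $S$, and $q=0$ elsewhere. The first-order condition gives
$$(1-q)W'q\ge(1+\delta)\mu q.\tag{17}$$

So $q$ is a subsolution of (1), and $x^*\le q\le u$. Moreover,
$$I(x^*)\ge I'(x^*)\ge I'(u)\ge I(u)-C\delta.$$
By (16) and Hölder's inequality,
$$\|u-q\|\le C\delta^{1/3}.\tag{18}$$

### 5.3 The coupling

By (17), Proposition 11 applies to the landscape $(S,W')$, with $K/\delta$ in place of $K$ and $n_*=d=\delta/(K\sigma^2)$. The process $X$ dominates the process on this landscape. So there are $t_2\ge t_1$ and $c>0$, depending only on $K$ and $\delta$, such that for $\sigma\le c$ and $t_2\le t\le e^{c/\sigma^2}$,
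$$\mathbb P(X_t\cap A=\emptyset)\le\prod_{i\in A}(1-q_i)+\delta\qquad\text{for all }A\subset V.$$
This is trivial if $S$ is empty.

Put $v=u-q+\delta$. Combining the last bound with (15) and $p(t)\le u$ gives
$$0\le p(t)-\mathbb EX_t\le v,\qquad\operatorname{Cov}(X_j(t),X_k(t))\le v_j+v_k\quad(j\ne k).$$
Hence $b_i(t):=\mathbb E|(W(X_t-p(t)))_i|$ satisfies
$$b_i\le\sigma+\sqrt{2w_i(Wv)_i}+(Wv)_i .$$
By (18), $\langle1,b(t)\rangle\le\sigma+C\delta^{1/6}$ in this range of times.

Couple $X$ and $Y$ as in [1], with the same initial state, the same extinction marks, and maximally coupled colonisations. An extinction mark removes any disagreement at its patch. So $a_i(t)=\mathbb P(X_i(t)\ne Y_i(t))$ satisfies
$$\dot a_i\le-\mu_ia_i+b_i,\qquad a(0)=0.$$

At all times $b\le Wa+\sigma$, because the $Y_i$ are independent. Hence $\|a(t)\|\le\sigma t_2e^{Kt_2}$ for $t\le t_2$. Using $\mu_i\ge1/K$ after time $t_2$, we obtain
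$$\langle1,a(t)\rangle\le\sigma t_2e^{Kt_2}+K(\sigma+C\delta^{1/6})\qquad(0\le t\le e^{c/\sigma^2}).$$
Choosing first $\delta$ and then $c$ small proves Theorem 5. $\square$

## 6. Upper bounds, sharpness, and proof of Theorem 4

Consider the contact process on a finite graph, which is self-dual. Apply (15) with $p=\bar p$ on each half of $[0,2t]$, and then Jensen's inequality:
$$\mathbb P(\tau\le2t)\ge\mathbb E\prod_{i\in X_t}(1-\bar p_i(t))\ge\prod_i(1-\bar p_i(t))^{\bar p_i(t)}.$$
By monotonicity we may restart from $V$ every $2t$ units of time. Therefore
$$\mathbb E\tau\le2t\exp\Big(\sum_i\frac{\bar p_i(t)^2}{1-\bar p_i(t)}\Big).\tag{19}$$

Suppose all degrees are at most $d$ and $\lambda=(1+\delta)/d$. Comparison with the logistic equation gives $\bar p_i/(1-\bar p_i)\le\delta/(1-e^{-\delta t})$. Taking $t=1/\delta$,
$$\mathbb E\tau\le(2/\delta)\,e^{4\delta^2n}.\tag{20}$$

**Proof of Theorem 4.** Apply Theorem 3 with $q\equiv1$, $K=2$, $\kappa=1/d$, and $d/2$ in place of $d$. This gives the lower bound in (a) and the upper bound in (b). The upper bound in (a) follows from (20).

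For the lower bound in (b), take blocks indexed by $k\in\mathbb Z$, each a copy of the complete graph on $d+1$ vertices with one edge $u_kv_k$ removed. Join $v_k$ to $u_{k+1}$. The resulting graph is connected and $d$-regular.

Let $\delta=\frac15\sqrt{\log d/d}$. By (20), the process confined to one block has mean lifetime at most $10d^{3/4}$. Dominate the full process by letting each transmission between blocks start an independent copy of the process in the receiving block. A living copy transmits at rate at most $2\lambda\le4/d$. The copies are thus dominated by a branching process with mean offspring at most $40d^{-1/4}<1$. So the process dies out, and $d\lambda_c\ge1+\delta$. $\square$

**The exponent in Corollary 2 is sharp.** Take the complete bipartite graph with sides $a\le b$, so that $\rho=\sqrt{ab}$ and $\rho^2/\Delta=a$. Let $\lambda=2/\rho$.

For $t\ge\log b$, vertices on the larger side have $\bar p_i\le e^{-t}+\lambda a\le3\sqrt{a/b}$. Then $(W\bar p)_i\le6$ at every vertex. So at $t=1+\log b$ we have $1-\bar p_i\ge c$ for all $i$, and $\sum_i\bar p_i^2\le10a$. By (19),
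$$\mathbb E\tau\le2(1+\log\Delta)\,e^{C\rho^2/\Delta}.$$

**The time scale in Theorem 5 is sharp.** On the complete graph with $d+1$ vertices and $\lambda=2/d$, we have $\sigma^2=4/d$. By (20), $\mathbb E\tau\le e^{C/\sigma^2}$, whereas $\bar p_i(t)\ge1/2$ for all $t$.
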